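\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}

\title{A Constant Integrality Gap for Asymmetric TSP Paths\\ with Any Number of Salespeople}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the $k$-person Asymmetric Traveling Salesperson Path Problem ($k$-ATSPP), the vertices of a directed graph with nonnegative arc costs must be covered, as cheaply as possible, by exactly $k$ walks from a source $s$ to a sink $t$.

\medskip
For $k=1$ the subtour elimination LP is known to have a constant integrality gap. For general $k$, Christalla and Traub recently proved a bound of $O(k)$. They asked whether the gap is bounded independently of $k$, and whether the problem has a constant-factor approximation at all.

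\medskip
We answer both questions affirmatively. We give a polynomial-time algorithm that rounds any feasible LP solution to exactly $k$ walks and increases its cost by at most an absolute constant factor. The main ingredient is a procedure that orders the vertices so that each one either receives almost a unit of flow from earlier vertices, or is tied to them by a cheap circulation. The missing fraction of a unit is recovered using the structure of narrow cuts.
\end{abstract}

\section{Introduction}

An instance of $k$-ATSPP consists of a directed graph with nonnegative arc costs, two distinct vertices $s$ and $t$, and an integer $k\ge1$. A solution is a collection of exactly $k$ walks from $s$ to $t$ that together visit every vertex, and we want one of minimum total cost. In an asymmetric metric the walks can be shortcut to paths, so the case $k=1$ is the usual path version (ATSPP) of the Asymmetric TSP (ATSP).

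For one salesperson, the quality of the subtour elimination LP is understood up to a constant factor. Friggstad, Salavatipour, and Svitkina~\cite{FSS} bounded its integrality gap by $O(\log n)$, and Friggstad, Gupta, and Singh~\cite{FGS} by $O(\log n/\log\log n)$. After the constant bound for ATSP of Svensson, Tarnawski, and V\'egh~\cite{STV}, K\"ohne, Traub, and Vygen~\cite{KTV} obtained a constant for ATSPP.

These techniques degrade as $k$ grows. Friggstad~\cite{Fri} proved a bound of $O(k\log n)$ for $k$-ATSPP, and Christalla and Traub~\cite{CT} improved it to $O(k)$. They also obtained a constant for unit costs, and a factor of $O(1/\eps)$ when $(1+\eps)k$ walks may be used. A guarantee of the latter kind says little about exactly $k$ walks, because one extra walk can lower the optimum by an unbounded factor~\cite{Fri}. They left open whether the integrality gap is constant \cite[Open Question~4.2]{CT}, and whether there is any constant-factor approximation algorithm. We settle both problems.

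\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for every $k\ge1$, the subtour elimination LP for $k$-ATSPP has integrality gap at most $C$. Moreover, given any rational feasible solution $x$ of this LP, one can find a $k$-ATSPP solution of cost at most $C\cdot c(x)$ in polynomial time.
\end{theorem}

Here $k$ is part of the input, and the solution is returned as a list of arc multiplicities. The constant is very large and we have not tried to optimize it. Our proof uses the constant bounds for one salesperson and for the multi-depot ATSP as black boxes, so it gives nothing new for $k=1$.

\subsection{Our Approach}

Rounding algorithms for ATSP usually begin by scaling up the LP solution. We cannot do this, since even a factor of $1+1/k$ creates an extra walk. Two operations remain available. We may add cheap circulations, which leave the number of walks unchanged. We may also round a flow to an integral flow of the same value while respecting lower bounds on the arcs that enter individual vertices.

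Suppose the vertices could be ordered so that each one received a full unit of flow from earlier vertices. Then flow rounding would give every vertex an earlier neighbor, and the result would be connected. Our ordering procedure comes close to this. It makes a vertex a \emph{hub} by diverting $1-\eps$ units of flow from earlier vertices through it. Each diversion is a round trip, and the danger is that many round trips use the same expensive arcs. We keep the round trips routed with lexicographically minimum congestion. When congestion prevents us from creating the next hub, we show that a constant amount of the existing round trips can be bent through the next vertex. Such a vertex is \emph{linked} to earlier vertices by a circulation. All linked vertices are connected at the very end, by a single call to a multi-depot algorithm.

It remains to deal with the loss of $\eps$. This loss is harmless at a cut that has slack. It is also harmless at a cut whose unit of flow is carried by arcs of value at least $\eps$. We transform the LP solution into one in which every cut is of one of these two kinds. To do so we round twice, each time only to multiples of a small constant. Both roundings must lose nothing at the \emph{narrow} cuts, those of value close to $1$. We show that the narrow cuts lie along two families of disjoint cheap paths. After adding a cheap circulation, all cut constraints along these paths can be enforced by lower bounds at single vertices.

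\subsection{Other Related Work}

The constant for ATSP was improved by Traub and Vygen~\cite{TV}, by Vygen~\cite{Vyg}, and by Hajiaghayi and Yun~\cite{HY}, who prove a bound of about $12.26$ for both tours and paths. The strong thin tree theorem~\cite{OAI} gives another route to a constant. The lower bound is $2$ for tours and for paths~\cite{CGK,FGS}. Li~\cite{Li} shows that the approximation ratios of ATSP and ATSPP agree up to an arbitrarily small error.

Several of our tools have precedents. Narrow $s$-$t$ cuts were introduced by An, Kleinberg, and Shmoys~\cite{AKS}. The idea of modifying an asymmetric LP solution so that rounding is exact on narrow cuts is due to~\cite{FGS}. In those papers the narrow cuts form a chain. Ours may cross, and the argument in Section~\ref{sec:windows} is a simple relative of Bencz\'ur's polygon representation of near-minimum cuts~\cite{Ben}. Forcing a cut to be crossed by sending a unit of flow through an auxiliary vertex goes back to Svensson~\cite{Sve}. Lemma~\ref{lem:pair} is a weak weighted form of Mader's theorem that a digraph of large minimum degree contains a highly connected ordered pair~\cite{Mad}.

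\subsection{Notation and Preliminaries}

Digraphs may have parallel arcs but have no loops. For disjoint vertex sets, $\partial(S;T)$ is the set of arcs from $S$ to $T$. The sets of arcs entering and leaving $S$ are $\partial^-(S)$ and $\partial^+(S)$. We write $x(F)=\sum_{e\in F}x_e$ and $c(x)=\sum_e c_ex_e$, and we abbreviate
\[ x[S]:=x(\partial^-(S)),\qquad x[v]:=x[\{v\}]. \]
Circulations are nonnegative. For a circulation, $x[S]$ also equals $x(\partial^+(S))$.

We use two standard facts~\cite{Sch}. The first is that a circulation problem with integral bounds has an integral optimum. By splitting vertices, this allows bounds on the flow through a vertex and on a subset of the arcs entering it. The second is Edmonds' theorem: if $x[S]\ge1$ for every nonempty set $S$ avoiding a given root, then $x$ dominates a convex combination of spanning out-arborescences with that root. We also use the following two results.

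\begin{theorem}[Friggstad and Swamy~\cite{FS}]\label{thm:fs}
For every $\rho\in(1/2,1]$ there is a constant $\psi_\rho$ with the following property. Let $z$ be an $s$-$t$ flow of value $1$ in an asymmetric metric, with $z[S]\ge\rho$ for all nonempty sets $S$ avoiding $s$ and $t$. Then there is a Hamiltonian $s$-$t$ path of cost at most $\psi_\rho\, c(z)$.
\end{theorem}

\begin{theorem}[Christalla and Traub~\cite{CT}]\label{thm:ct}
Let $R$ be a set of vertices in a digraph with nonnegative costs, and let $z$ be a circulation with $z[S]\ge1$ for all nonempty sets $S$ disjoint from $R$. In polynomial time one can find an integral circulation of cost at most $15\,c(z)$ whose support connects every vertex to $R$.
\end{theorem}

\section{The Rounding Algorithm}

Let $V$ be the vertex set of the instance. The subtour elimination LP is
\begin{align*}
\text{minimize}\quad & c(x)\\
\text{subject to}\quad & x(\partial^+(v))-x(\partial^-(v))=
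 \begin{cases}k&v=s\\-k&v=t\\0&\text{otherwise}\end{cases} &&\forall\, v\in V\\
& x[S]\ge1 &&\forall\,\emptyset\ne S\subseteq V\setminus\{s,t\}\\
& x\ge0 .
\end{align*}
It is convenient to add a \emph{root} $r\notin V$ and arcs $rs$ and $tr$ of cost $0$, each carrying $k$ units. Call the resulting graph $G$. Every set containing $s$ or $t$ but not $r$ is now crossed by at least $k$ units.

In any digraph on $V\cup\{r\}$, an \emph{$\ell$-flow} is a circulation $x$ with $x(\partial^+(r))=\ell$. Thus a $0$-flow is a circulation that avoids $r$. We call $x$ \emph{feasible} if $x[S]\ge1$ for every nonempty $S\subseteq V$. An LP solution gives a feasible $k$-flow in $G$. Conversely, a feasible integral $k$-flow has connected support, and cutting an Euler tour of it at $r$ gives $k$ walks from $s$ to $t$ that cover $V$. So our task is to round a feasible $k$-flow to a feasible integral $k$-flow. We let $d(u,v)$ denote the distance from $u$ to $v$ in the graph with $r$ deleted.

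\begin{definition}[Robust flows]
Let $\eps,\kappa\in(0,1]$. A $k$-flow $x$ is \emph{$(\eps,\kappa)$-robust} if $x(\partial^-(S)\setminus F)\ge\kappa$ for every nonempty $S\subseteq V$ and every arc set $F$ with $x(F)<\eps$.
\end{definition}

Every feasible $k$-flow is $(\eps,1-\eps)$-robust. The following is our main technical lemma. It holds in any digraph on $V\cup\{r\}$ with nonnegative costs, and is proved in Section~\ref{sec:order}.

\begin{lemma}\label{lem:order}
Let $x$ be an $(\eps,\kappa)$-robust $k$-flow and let $M\ge1$ be an integer. There are an integral $Mk$-flow $W$ and a $0$-flow $h$, with $c(W)/M+c(h)=O(1/\eps)\cdot c(x)$, such that
\begin{enumerate}
\item[(a)] $W[v]\ge\lfloor M\,x[v]\rfloor$ for every $v\in V$, and
\item[(b)] every nonempty $S\subseteq V$ satisfies $W[S]\ge\lfloor\kappa M\rfloor$ or $h[S]\ge1$.
\end{enumerate}
\end{lemma}

For $\kappa=1$ this already yields a solution.

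\begin{lemma}\label{lem:finish}
If $x$ is an $(\eps,1)$-robust $k$-flow, then there is a feasible integral $k$-flow of cost $O(1/\eps)\cdot c(x)$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:order} with $M=1$. Let $R\subseteq V$ be the set of vertices connected to $r$ in the support of $W$, and let $W_0$ be the restriction of $W$ to the other components. Then $W_0+h$ is a $0$-flow. By (b), $(W_0+h)[S]\ge1$ for every nonempty $S\subseteq V\setminus R$. Apply Theorem~\ref{thm:ct} to $W_0+h$ in $G-r$, and add the resulting circulation to $W$.
\end{proof}

To reach $\kappa=1$ we must protect the cuts that have almost no slack. Fix $\gamma:=1/50$.

\begin{definition}[Narrow cuts and windows]
A nonempty set $S\subseteq V$ is \emph{narrow} for a feasible circulation $y$ if $y[S]\le1+\gamma$. A \emph{window} is a sequence $v_1,\dots,v_L$ of distinct vertices of $V$, and its length is $\sum_{j<L}d(v_j,v_{j+1})$. A \emph{window system} consists of two families of windows, the windows within each family being pairwise disjoint. Its length is the total length of its windows.
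\end{definition}

\begin{lemma}\label{lem:windows}
For every feasible circulation $y$ there is a window system of length $O(c(y))$ such that every narrow set is contained in a window.
\end{lemma}

We enforce the cuts inside windows by passing to a larger graph. A \emph{lift} of $G$ is a digraph $G'$ on $V'\cup\{r\}$, where $V'\supseteq V$, with a map $\phi:V'\cup\{r\}\to V\cup\{r\}$ that fixes $V\cup\{r\}$ and sends $V'$ into $V$. Each arc $pq$ of $G'$ stands for a walk in $G$ from $\phi(p)$ to $\phi(q)$ that does not have $r$ as an inner vertex, and has the cost of that walk. Replacing arcs by their walks \emph{projects} an $\ell$-flow $z'$ of $G'$ to an $\ell$-flow $z$ of $G$ of the same cost, and
\begin{equation}\label{eq:proj}
z[S]\ \ge\ z'[\phi^{-1}(S)]\qquad\text{for all }S\subseteq V .
\end{equation}

\begin{lemma}\label{lem:lift}
Given a feasible $k$-flow $x$ and a window system of length $\Pi$, there are a lift $G'$ and a feasible $k$-flow $x'$ in $G'$, with $c(x')\le5c(x)+2\Pi$, such that the following hold for every integer $M\ge1$.
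\begin{enumerate}
\item[(a)] If $W'$ is a circulation in $G'$ with $W'[v]\ge M$ for all $v\in V'\setminus V$, then its projection $W$ has $W[S]\ge M$ for every nonempty set $S$ contained in a window.
\item[(b)] There is an integral $Mk$-flow $W'$ of cost at most $M\,c(x')$ that meets the hypothesis of (a), and whose projection has $W_e\ge\lfloor Mx_e\rfloor$ for every arc $e$ of $G$.
\end{enumerate}
\end{lemma}

Lemmas~\ref{lem:windows} and~\ref{lem:lift} are proved in Section~\ref{sec:narrow}. We now derive the main theorem, leaving the running time to Section~\ref{sec:time}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $x$ be a feasible $k$-flow, and set
\[ \eta:=1/200,\qquad \eps:=\eta\gamma,\qquad M_1:=1/\eps,\qquad M_2:=M_1/\eta . \]

\emph{First rounding.} Take a window system for $x$ from Lemma~\ref{lem:windows}, and then $G'$ and $x'$ from Lemma~\ref{lem:lift}. As $x'$ is feasible, we may apply Lemma~\ref{lem:order} to it in $G'$, with $\kappa=1-\eps$ and $M=M_1$. Let $W_1$ and $h$ be the projections of the two resulting flows, and let $x_1:=W_1/M_1$. Then $x_1$ is a $k$-flow, $h$ is a $0$-flow, and both cost $O(c(x))$. For every nonempty $S\subseteq V$,
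\begin{gather}
x[S]\le1+\gamma\quad\Longrightarrow\quad x_1[S]\ge1,\label{eq:exact}\\
x_1[S]\ge1-\eps\quad\text{or}\quad h[S]\ge1.\label{eq:approx}
\end{gather}
Here \eqref{eq:exact} follows from Lemma~\ref{lem:order}(a) and Lemma~\ref{lem:lift}(a), and \eqref{eq:approx} from Lemma~\ref{lem:order}(b) and~\eqref{eq:proj}.

\emph{Restoring feasibility.} Define
\[ y:=(1-\eta)x_1+h,\qquad x_2:=y+\eta x . \]
The $k$-flow $x_2$ is feasible. The constraint for $S$ is clear if $h[S]\ge1$, and it follows from \eqref{eq:exact} if $x[S]\le1+\gamma$. In the remaining case \eqref{eq:approx} gives
\[ x_2[S]\ \ge\ (1-\eta)(1-\eps)+\eta(1+\gamma)\ \ge\ 1 . \]

\emph{Second rounding.} By \eqref{eq:approx}, the circulation $y/(1-2\eta)$ is feasible. Take a window system for it from Lemma~\ref{lem:windows}. Since $(1-2\eta)(1+\gamma)\ge1+\eta$, every nonempty $S\subseteq V$ with $y[S]\le1+\eta$ lies in a window. Apply Lemma~\ref{lem:lift}(b) to $x_2$ and this window system, with $M=M_2$. Let $W_2$ be the projection of the result, and put
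\[ x_3:=W_2/M_2+h . \]
This is a $k$-flow of cost $O(c(x))$. The vector $M_2(1-\eta)x_1=199\,W_1$ is integral and is at most $M_2x_2$, so it is at most $W_2$. Hence $x_3\ge y$.

We claim that $x_3$ is $(1/M_2,1)$-robust. Let $S\subseteq V$ be nonempty and let $x_3(F)<1/M_2$. If $y[S]>1+\eta$, then $x_3(\partial^-(S)\setminus F)\ge1+\eta-1/M_2\ge1$. Otherwise $S$ lies in a window, so $W_2[S]\ge M_2$. Every arc in the support of $W_2$ has $x_3$-value at least $1/M_2$, so none of these arcs is in $F$. Again $x_3(\partial^-(S)\setminus F)\ge1$.

Lemma~\ref{lem:finish}, applied to $x_3$, now gives a feasible integral $k$-flow of cost $O(c(x))$.
\end{proof}

\section{The Structure of Narrow Cuts}\label{sec:narrow}

\subsection{Covering the Narrow Cuts by Windows}\label{sec:windows}

Fix a feasible circulation $y$. A set $X$ \emph{splits} a set $T$ if $T\cap X$ and $T\setminus X$ are both nonempty.

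\begin{claim}\label{clm:narrow}
\begin{enumerate}
\item[(i)] If $X$ is the union of $q$ narrow sets whose intersection graph is connected, then $y[X]\le1+q\gamma$.
\item[(ii)] A set $X$ with $y[X]\le1+2\gamma$ cannot split three narrow sets whose intersections with $X$ are pairwise disjoint.
\item[(iii)] If three narrow sets share a vertex, then one of them is contained in the union of the other two.
\end{enumerate}
\end{claim}
\begin{proof}
For intersecting sets $S,T\subseteq V$, submodularity gives $y[S\cup T]\le y[S]+y[T]-1$. This proves (i).

If $X$ splits a narrow set $T$, then the arcs between $T\cap X$ and $T\setminus X$, in both directions, have total value $y[T\cap X]+y[T\setminus X]-y[T]\ge1-\gamma$. In (ii) these three arc sets would be disjoint subsets of $\partial^-(X)\cup\partial^+(X)$. This is impossible because $3(1-\gamma)>2(1+2\gamma)$.

For (iii), let the sets be $T_1,T_2,T_3$, and let $Q_i$ be the part of $T_i$ outside the other two. Comparing the contributions of each arc shows that
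\[ y[T_1]+y[T_2]+y[T_3]\ \ge\ y[Q_1]+y[Q_2]+y[Q_3]+y[T_1\cap T_2\cap T_3]. \]
The left side is less than $4$, so some $Q_i$ is empty.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:windows}]
Choose an inclusion-minimal family $\mathcal C$ of inclusion-maximal narrow sets with the following property: every narrow set is covered by the members of a single component of the intersection graph of $\mathcal C$. The family of all maximal narrow sets has this property, so $\mathcal C$ exists.

No vertex lies in three members of $\mathcal C$, since by (iii) one of the three could be removed. A member splits every other member that it meets, so by (ii) it meets at most two of them. Each component of the intersection graph is therefore a path or a cycle. We first choose the vertex sets of the windows, one component at a time. If a component has at most $23$ members, we put their union in the first family.

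Consider a component with members $S_1,\dots,S_m$ in order, where $m\ge24$. Let $T$ be a narrow set covered by it. We claim that $T$ is covered by four cyclically consecutive members. We may assume that $T$ lies in no single member. By maximality, $T$ then splits every member that it meets, and by (ii) no three of these members are pairwise disjoint. So they form either one run of at most four adjacent members, or two separate runs of at most two members each.

In the second case let $X$ be the union of one of the two runs. Then $y[X]\le1+2\gamma$, and $X$ splits $T$. If this run had a neighboring member on both sides, then these two neighbors and $T$ would be three pairwise disjoint narrow sets split by $X$, contradicting (ii). So the component is a path and the two runs are at its two ends. Hence $T\subseteq S_{m-1}\cup S_m\cup S_1\cup S_2$, which proves the claim. In this second case we say that $T$ \emph{wraps}.

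Mark the indices that are multiples of $5$ and at most $m-4$. For the first family, delete the marked indices that are multiples of $10$. For the second family, delete the other marked indices instead. In each case the remaining indices form cyclic runs of at most $22$ indices, one of which contains $m-1,m,1,2$. If the component is a path and no narrow set wraps, we cut this run between $m$ and $1$. The union of the members in each run is a window.

Windows of the same family are disjoint. Four cyclically consecutive indices include at most one marked index, so every narrow set lies in a window. Each window $X$ is the union of at most $23$ narrow sets with a connected intersection graph, where we count one wrapping set if it is needed. By (i), $y[X]\le1+23\gamma<3/2$.

It remains to order each window $X$. Keep the arcs inside $X$. Make the arcs entering $X$ start at a new source and the arcs leaving $X$ end at a new sink, and give both kinds cost $0$. Then $y/y[X]$ is a flow of value $1$ that sends at least $2/3$ into every nonempty subset of $X$. Apply Theorem~\ref{thm:fs} in the metric completion, with infinite distances replaced by a sufficiently large number. This gives an ordering of $X$ whose length is at most $\psi_{2/3}$ times the cost of $y$ on the arcs inside $X$. Each arc is inside at most two windows, so the total length is $O(c(y))$.
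\end{proof}

\subsection{Enforcing the Cuts Inside a Window}

\begin{proof}[Proof of Lemma~\ref{lem:lift}]
Consider a window $v_1,\dots,v_L$ of the first family, and write $U_j:=\{v_j,\dots,v_L\}$. For each $j$ we add a \emph{guard} vertex $v_j^-$ with $\phi(v_j^-)=v_j$. Its only outgoing arc is $v_j^-v_j$, which stands for the empty walk and carries one unit. We will route one unit into each guard in such a way that
\begin{equation}\label{eq:guard}
\text{the walk of every arc entering $v_j^-$ visits a vertex outside $U_j$.}
\end{equation}

Contract all vertices outside the window to one root. By Edmonds' theorem there is a random out-arborescence $B$ of the contracted graph with $\Pr[e\in B]\le x_e$. Given $B$, we cut the window into consecutive blocks, starting from $a=1$. On the path in $B$ from the root to $v_a$, let $e$ be the last arc whose tail is outside $U_a$. Let $v_i$ be its head, and let $Q$ be the rest of the path, from $v_i$ to $v_a$. Let $b$ be the largest index on $Q$, so that $Q$ stays inside the block $v_a,\dots,v_b$. We make three changes to the flow.
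\begin{enumerate}
\item Redirect one unit of $e$ to end at $v_a^-$. Its walk is $e$ followed by $Q$.
\item Add one unit on a new arc $v_av_i$, whose walk follows the window.
\item Add one unit on each of the new arcs $v_{j-1}v_j^-$ for $a<j\le b$, whose walks are shortest paths in $G-r$. Also add one unit on a new arc $v_bv_a$, whose walk is the final part of $Q$.
\end{enumerate}
Loops are omitted. If $b<L$, we continue with $a:=b+1$.

Together with the arcs $v_j^-v_j$, these changes preserve flow conservation and send exactly one unit into each guard. They also satisfy \eqref{eq:guard}. The blocks are disjoint, so the added cost is at most twice the length of the window plus twice the cost of the arcs of $B$ inside the window. We apply to $x$ the \emph{expectation} of these changes over $B$. At most $x_e$ units of each arc $e$ are then redirected. We do this for all windows of the first family.

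For the second family we make the mirror-image changes, also computed from $x$, with all arcs and all windows reversed. Each vertex $v_j$ of such a window gets a guard $v_j^+$ whose only incoming arc is $v_jv_j^+$. The walk of every arc leaving $v_j^+$ visits a vertex outside $\{v_1,\dots,v_j\}$. These changes redirect the tails of arcs instead of their heads.

The value $x_e$ of an original arc $e$ is now divided among several possible heads and, separately, among several possible tails. We create a \emph{copy} of $e$ for every pair of a possible tail and a possible head. Its walk is $e$ with the corresponding extensions at both ends, and we divide $x_e$ among the copies according to the product distribution. This defines $G'$ and a $k$-flow $x'$ with $c(x')\le5c(x)+2\Pi$.

To see that $x'$ is feasible, let $S'\subseteq V'$ be nonempty. If $S'$ separates some guard from its image under $\phi$, then an arc of value $1$ crosses the cut, and so $x'[S']\ge1$. Otherwise $S'=\phi^{-1}(S)$ for a nonempty $S\subseteq V$, and we may contract each guard into its image. Every portion of an original arc has then been replaced by a path with the same endpoints. This path consists of a copy of the arc and the flow added for that portion in step~2 and its mirror image. Therefore $x'[S']\ge x[S]\ge1$.

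For (a), let $S$ lie in a window of the first family and let $v_j$ be its first vertex, so that $S\subseteq U_j$. At least $M$ units enter $v_j^-$. By \eqref{eq:guard}, each of their walks visits a vertex outside $S$ and ends in $S$. Hence $W[S]\ge M$. For the second family, use the last vertex of $S$.

For (b), the copies of an arc $e$ join all its possible tails to all its possible heads, and the costs of the two extensions add. So we may model all copies as passing through one middle arc, to which we give the lower bound $\lfloor Mx_e\rfloor$. We also require at least $M$ units through every guard and exactly $Mk$ units through $r$. The flow $Mx'$ satisfies these integral bounds, and we take $W'$ to be an integral optimum.
\end{proof}

\section{Ordering the Vertices}\label{sec:order}

We now prove Lemma~\ref{lem:order}. The first subsection shows how to choose the next vertex of the order.

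\subsection{Finding an Approximate Source}

Every digraph has a vertex set with no entering arcs, all of which is reachable from one of its vertices. We need a version of this fact for capacities. In a digraph with capacities $z\ge0$, let $\lambda(u,v)$ be the maximum value of a $u$-$v$ flow, with $\lambda(v,v)=\infty$. Fix $\theta>0$.

\begin{lemma}\label{lem:pair}
If $z[v]\ge2\theta$ for every vertex $v$, then $\lambda(u,v)\ge\theta$ for some $u\ne v$.
\end{lemma}
\begin{proof}
We use induction on the number of vertices. Merge parallel arcs. If some arc has capacity at least $\theta$ we are done, and this must happen when there are only two vertices.

Otherwise choose $v$ with $z(\partial^+(v))\le z[v]$. We can fractionally match all capacity leaving $v$ to capacity entering $v$, never matching an arc $vw$ to the arc $wv$. Indeed, Hall's condition holds for a single outgoing arc because $z_{vw}<\theta\le z[v]-z_{wv}$. It holds for two or more outgoing arcs because all incoming arcs are then available. Replace each matched pair by a direct arc and delete $v$. This creates no loops, preserves $z[w]$ for all other vertices $w$, and increases no value of $\lambda$.
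\end{proof}

\begin{lemma}\label{lem:source}
Every nonempty capacitated digraph has a vertex $u$ and a set $A\ni u$ such that $z[A]<2\theta$ and $\lambda(u,w)\ge\theta$ for all $w\in A$.
\end{lemma}
\begin{proof}
Write $v\preceq w$ if $\lambda(v,w)\ge\theta$. By the max-flow min-cut theorem this is a preorder. Let $T$ contain one vertex from each of its minimal equivalence classes, so that $\lambda(u,v)<\theta$ for distinct $u,v\in T$. Assign to every vertex $w$ a vertex $a(w)\in T$ with $a(w)\preceq w$, and let $R_v:=a^{-1}(v)$. Note that $v\in R_v$. We are done if $z[A]<2\theta$ for some $v\in T$ and some $A$ with $v\in A\subseteq R_v$.

Suppose not. Then for each $v\in T$ there is a flow of value $2\theta$ to $v$, along paths that start outside $R_v$ and then stay in $R_v$. It uses only arcs with heads in $R_v$, so all these flows together respect the capacities. Form a capacitated digraph on $T$ by replacing each flow path, say from $w$ to $v$, by an arc from $a(w)$ to $v$. It has no loops, and every vertex has incoming capacity $2\theta$. By Lemma~\ref{lem:pair}, it has a flow of value $\theta$ from some $u\in T$ to some other $v\in T$.

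Since $\lambda(u,v)<\theta$ in the original graph, there is a set $Y$ with $v\in Y$, $u\notin Y$ and $z[Y]<\theta$. The new arcs entering $Y\cap T$ have total capacity at least $\theta$. If such an arc comes from a path starting at $w$, then $a(w)\notin Y$. As $a(w)\preceq w$ and $z[Y]<\theta$, also $w\notin Y$. So all the corresponding paths enter $Y$, which gives $z[Y]\ge\theta$, a contradiction.
\end{proof}

\subsection{Hubs and Links}\label{sec:hubs}

Let $x$ be an $(\eps,\kappa)$-robust $k$-flow and set $\theta:=\eps/4$. Delete the arcs with $x_e=0$. We remove the vertices one at a time from a set $N$, initially $N=V$, and order them by the time of their removal. The root precedes all of them.

We maintain demands $D(p,q)\ge0$ for ordered pairs of distinct vertices of $V$, initially zero. Any demand from a vertex to itself that arises below is discarded. A \emph{routing} sends $D(p,q)$ units along $p$-$q$ paths avoiding $r$, for each pair $(p,q)$. Its \emph{load} $f_e$ is the total flow on the arc $e$. We may describe a routing using walks, since shortening them to paths increases no load. The invariants are:
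\begin{enumerate}
\item[(I1)] At every vertex, the total incoming demand equals the total outgoing demand.
\item[(I2)] Every pair with positive demand has an endpoint in $V\setminus N$.
\item[(I3)] There is a routing with $f\le3x$.
\end{enumerate}

An iteration starts by choosing a routing whose ratios $f_e/x_e$, sorted in nonincreasing order, are lexicographically smallest. By (I3) it has $f\le3x$. Call an arc \emph{light} if $f_e<x_e$, and \emph{heavy} otherwise. Apply Lemma~\ref{lem:source} to the graph on $N$ formed by the light arcs, with capacities $x$. We get $u\in A\subseteq N$ such that the light arcs of $\partial(N\setminus A;A)$ have total value less than $2\theta$. By taking convex combinations of flows, we also get:
\begin{equation}\label{eq:out}
\parbox{0.85\textwidth}{$u$ can send any prescribed amounts, of total at most $\theta$, to the vertices of $A$, using only light arcs and with load at most $x$.}
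\end{equation}
Call an arc a \emph{port} if its head is in $A$ and its tail is not in $N$. Consider the network formed by the light arcs inside $A$, with capacities $x/\theta$, and the ports, with capacities $x$ and with their tails merged into one source. There are two cases.

\paragraph{Case 1: the source can send $\kappa$ units to $u$.}
We call $u$ a \emph{hub}. Take such a flow and let $\mu_u(e)\le x_e$ be its value on the port $e$, so that $\sum_e\mu_u(e)=\kappa$. For each port $e$, with head $i$, add $\theta\mu_u(e)$ to both $D(i,u)$ and $D(u,i)$.

The new demands into $u$ are routed by $\theta$ times the flow just found, and those out of $u$ by~\eqref{eq:out}. Only light arcs gain load, and each gains at most $2x_e$. So the invariants hold once $u$ is removed from $N$.

\paragraph{Case 2: it cannot.}
We call $u$ \emph{linked}. A minimum cut gives a set $X$ with $u\in X\subseteq A$ such that the ports entering $X$ have total value less than $\kappa$, and the light arcs of $\partial(A\setminus X;X)$ have total value less than $\theta$. So the light arcs of $\partial(N\setminus X;X)$ have total value less than $3\theta$.

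Let $u\in Y\subseteq X$. The ports entering $Y$ have total value less than $\kappa$, so robustness gives $x(\partial(N\setminus Y;Y))\ge\eps=4\theta$. Therefore
\[ x(\text{heavy arcs with head in }Y)+x(\text{light arcs of }\partial(X\setminus Y;Y))\ \ge\ \theta . \]
By the max-flow min-cut theorem, there are numbers $0\le\nu_e\le x_e$ on the heavy arcs with head in $X$, of total $\theta$, with the following property. The amounts $\nu_e$ can be sent simultaneously from the heads of these arcs to $u$, using only light arcs and with load at most $x$.

\begin{claim}\label{clm:once}
No path used by the routing contains two arcs of the support of $\nu$.
\end{claim}
\begin{proof}
Suppose a path contains such an arc $e$ and later another one $e'$, with heads $i$ and $i'$. There is a light path from $i$ to $u$ because $\nu_e>0$, and one from $u$ to $i'$ by \eqref{eq:out}. For a small amount of the flow on our path, replace the part from $i$ to $i'$ by this light walk. If the amount is small enough, all light arcs stay light. No heavy arc gains load, and the heavy arc $e'$ loses some. This contradicts the choice of the routing.
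\end{proof}

Each arc $e$ in the support of $\nu$ has $f_e\ge x_e\ge\nu_e$, so we can select $\nu_e$ units of the path flow through $e$. By Claim~\ref{clm:once}, the selections for different arcs are on different paths, and so $\theta$ units are selected in total. We insert into the flow selected for $e$ a detour from the head of $e$ to $u$ and back. We then \emph{split} its demand at $u$: a selected amount of $D(p,q)$ is replaced by the same amount of both $D(p,u)$ and $D(u,q)$.

By the choice of $\nu$ and by \eqref{eq:out}, the detours use only light arcs and add load at most $2x$. So again the invariants hold once $u$ is removed from $N$. Moreover, each selected path had an endpoint outside $N$ by (I2). Thus, at the end of this iteration,
\begin{equation}\label{eq:link}
\text{the demands between $u$ and earlier vertices, in both directions, total at least $\theta$.}
\end{equation}

\subsection{Rounding Along the Order}

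\begin{proof}[Proof of Lemma~\ref{lem:order}]
Run the procedure until $N$ is empty. Let $D$ be the final demands and let $f\le3x$ be the load of a routing of $D$. By (I1), $f$ is a $0$-flow. Put $h:=2f/\theta$, so that $c(h)\le24\,c(x)/\eps$.

Suppose the earliest vertex $u$ of a set $S\subseteq V$ is linked. By \eqref{eq:link}, when $u$ was removed, the demands with exactly one endpoint in $S$ had total at least $\theta$. Adding or splitting demands never decreases this total. Hence $2f[S]\ge\theta$, that is, $h[S]\ge1$.

Splitting a demand also never decreases $\sum_{p,q}D(p,q)\,d(p,q)$, by the triangle inequality. At the end this sum is at most $c(f)$. Writing $i_e$ for the head of $e$, we conclude that
\begin{equation}\label{eq:trips}
\sum_{\text{hubs }u}\ \sum_e\mu_u(e)\bigl(d(i_e,u)+d(u,i_e)\bigr)\ \le\ \frac{c(f)}{\theta}\ \le\ \frac{12}{\eps}\,c(x),
\end{equation}
where the inner sum is over the support of $\mu_u$.

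We now divert flow through the hubs. Consider an arc $e$ from $p$ to $i$, and view its value as the interval $[0,x_e)$. For a point $\tau$ of this interval, let $u_1,\dots,u_m$ be the hubs with $\mu_{u_j}(e)>\tau$, in order of removal. Since $e$ was a port for each of them, they all come after $p$, and none comes after $i$. We send the portion $\tau$ of $e$ along the new arcs
\[ p\to u_1\to u_2\to\dots\to u_m\to i , \]
omitting the last arc if $u_m=i$ and keeping $e$ if $m=0$. These arcs stand for the consecutive pieces of the walk that traverses $e$ and then makes a shortest round trip, avoiding $r$, from $i$ to each $u_j$ in turn.

The result is a $k$-flow $\tilde x$ with $\tilde x[v]\ge x[v]$ for all $v\in V$. By \eqref{eq:trips}, its cost is at most $(1+12/\eps)\,c(x)$. Every hub receives at least $\kappa$ units on arcs whose tails precede it. So $M\tilde x$ satisfies the following integral bounds:
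\begin{itemize}
\item exactly $Mk$ units pass through $r$;
\item at least $\lfloor M\,x[v]\rfloor$ units enter each $v\in V$;
\item at least $\lfloor\kappa M\rfloor$ units enter each hub from vertices that precede it.
\end{itemize}
Take a minimum-cost integral circulation satisfying these bounds, and obtain $W$ by replacing its arcs by their walks. Then $W$ is an integral $Mk$-flow with $c(W)\le M(1+12/\eps)\,c(x)$, and (a) holds. If the earliest vertex of $S$ is a hub, then at least $\lfloor\kappa M\rfloor$ of these walks start outside $S$ and end at that hub, so $W[S]\ge\lfloor\kappa M\rfloor$. Every vertex is a hub or linked, which proves (b).
\end{proof}

\section{Running Time}\label{sec:time}

The LP can be solved by the ellipsoid method. The proof of Theorem~\ref{thm:main} invokes each of Lemmas~\ref{lem:order}, \ref{lem:finish}, \ref{lem:windows} and~\ref{lem:lift} at most twice, so it suffices to implement each of them in polynomial time.

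In Lemma~\ref{lem:windows}, the narrow sets are cuts within a factor $1+\gamma$ of the minimum in the underlying undirected graph. They can be listed in polynomial time~\cite{NNI}, and $\mathcal C$ is found by deleting members greedily. A cheap ordering of each window exists, so any constant-factor approximation for ATSPP, such as that of~\cite{HY}, finds one. Lemma~\ref{lem:lift} needs a fractional packing of arborescences and a minimum-cost circulation, both computable in polynomial time~\cite{Sch}. Lemma~\ref{lem:finish} needs only Lemma~\ref{lem:order} and Theorem~\ref{thm:ct}.

In Lemma~\ref{lem:order} there are $|V|$ iterations. The proof of Lemma~\ref{lem:source} finds $u$ and $A$ by maximum-flow computations, and these also give $\mu_u$, $X$ and $\nu$. The routing is found from the arc formulation of the multicommodity flow LP, by minimizing in turn the sum of the $j$ largest ratios for $j=1,2,\dots$. This is lexicographic optimization over a polyhedron of polynomial size.

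We must also keep the encoding length of $D$ from growing over the iterations. In Case~1 the new demands come from a maximum flow whose data depend only on $x$, $\theta$ and $\kappa$. So they can be taken to have a fixed common denominator of polynomial length. In Case~2 we round the selected amount of each demand down to a multiple of $\theta/(2|V|^2)$. Then \eqref{eq:link} holds with $\theta/2$ in place of $\theta$, and we compensate by doubling $h$. This completes the proof of Theorem~\ref{thm:main}.

\section{Conclusion}

We have shown that the subtour elimination LP for $k$-ATSPP has an integrality gap bounded independently of $n$ and $k$, and that it can be rounded within such a factor in polynomial time. Our constant is far from the lower bound of $2$, and it would be interesting to know whether the gap for large $k$ exceeds the gap for $k=1$. The exact value of the gap remains open for every $k$, as it does for tours.

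{\small
\begin{thebibliography}{99}

\bibitem{AKS} H.-C. An, R. Kleinberg, and D. B. Shmoys. Improving Christofides' algorithm for the $s$-$t$ path TSP. \emph{J. ACM}, 62(5), 2015.

\bibitem{Ben} A. A. Bencz\'ur. A representation of cuts within 6/5 times the edge connectivity with applications. In \emph{Proc. FOCS}, 1995.

\bibitem{CGK} M. Charikar, M. X. Goemans, and H. Karloff. On the integrality ratio for the asymmetric traveling salesman problem. \emph{Math. Oper. Res.}, 31(2), 2006.

\bibitem{CT} M. Christalla and V. Traub. Approximation algorithms for Asymmetric Multi-Path TSP. arXiv:2611.26188, 2026.

\bibitem{Fri} Z. Friggstad. Multiple traveling salesmen in asymmetric metrics. In \emph{Proc. APPROX}, 2013. arXiv:1112.2930.

\bibitem{FGS} Z. Friggstad, A. Gupta, and M. Singh. An improved integrality gap for asymmetric TSP paths. In \emph{Proc. IPCO}, 2013. arXiv:1302.3145.

\bibitem{FSS} Z. Friggstad, M. R. Salavatipour, and Z. Svitkina. Asymmetric traveling salesman path and directed latency problems. In \emph{Proc. SODA}, 2010. arXiv:0907.0726.

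\bibitem{FS} Z. Friggstad and C. Swamy. A constant-factor approximation for directed latency in quasi-polynomial time. In \emph{Proc. ESA}, 2020.

\bibitem{HY} M. Hajiaghayi and C. Yun. A common improved bound for Asymmetric TSP and Path TSP. arXiv:2611.18498, 2026.

\bibitem{KTV} A. K\"ohne, V. Traub, and J. Vygen. The asymmetric traveling salesman path LP has constant integrality ratio. \emph{Math. Program.}, 183, 2020. arXiv:1808.06542.

\bibitem{Li} H. Li. Reducing Asymmetric Path TSP to Asymmetric TSP. arXiv:2611.21453, 2026.

\bibitem{Mad} W. Mader. Minimal $n$-fach zusammenh\"angende Digraphen. \emph{J. Combin. Theory Ser. B}, 38, 1985.

\bibitem{NNI} H. Nagamochi, K. Nishimura, and T. Ibaraki. Computing all small cuts in an undirected network. \emph{SIAM J. Discrete Math.}, 10(3), 1997.

\bibitem{OAI} OpenAI. The strong thin tree conjecture. Preprint, github.com/openai/math, 2026.

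\bibitem{Sch} A. Schrijver. \emph{Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003.

\bibitem{Sve} O. Svensson. Approximating ATSP by relaxing connectivity. In \emph{Proc. FOCS}, 2015. arXiv:1502.02051.

\bibitem{STV} O. Svensson, J. Tarnawski, and L. A. V\'egh. A constant-factor approximation algorithm for the asymmetric traveling salesman problem. \emph{J. ACM}, 67(6), 2020.

\bibitem{TV} V. Traub and J. Vygen. An improved approximation algorithm for the asymmetric traveling salesman problem. \emph{SIAM J. Comput.}, 51(1), 2022.

\bibitem{Vyg} J. Vygen. Better approximation guarantee for Asymmetric TSP. arXiv:2603.14334, 2026.

\end{thebibliography}
}

\end{document}
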